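\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\U{\mathbb{U}}
\def\T{\mathbb{T}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\fp{\mathfrak{p}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\St{\mathrm{St}}
\def\Frob{\mathrm{Frob}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-vanishing of prime twists of modular $L$-functions of arbitrary weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primes for which the quadratic twist of a newform by the prime discriminant, real or imaginary, has root number one and central value zero. For newforms unramified outside a fixed finite set, we show that the upper density of these primes tends to zero as the level or the degree of the coefficient field grows, uniformly in the weight. Their lower density is below any given positive bound for all but finitely many such newforms. We also give families, in all weights, for which no imaginary prime twist with root number one vanishes.
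\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a newform of weight $2k\geq 2$ on $\Gamma_0(N)$, with coefficient field $\Q(f)$ and automorphic representation $\pi$. For an odd squarefree $n>0$, let $\eta_n$ be the quadratic character of discriminant $(-1)^{(n-1)/2}n$. The root number of $\pi\otimes\eta_p$ is $1$ for half of the primes $p$, and we are concerned with the exceptional set
\[
\cE(f)=\left\{p \text{ odd prime} \;\middle|\; \eps(\tfrac12,\pi\otimes\eta_p)=1,\ L(\tfrac12,\pi\otimes\eta_p)=0\right\}.
\]

\begin{conj}[\cite{CKRS,CW}]\label{conj}
The set $\cE(f)$ has density zero in the primes, and it is finite if $2k\geq6$.
\end{conj}

To our knowledge, neither assertion is known for any $f$. The recent work on Goldfeld's conjecture for elliptic curves \cite{Op,BT} concerns density among all discriminants, and gives no information of this kind.

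Several results show that $\cE(f)$ avoids certain progressions. The first, for Ramanujan's $\Delta$, is due to Kohnen and Zagier \cite{KZ}. Chida and Wakatsuki \cite{CW} proved that $\cE(f)$ contains no $p\equiv3 \bmod 4$ when $f$ is the newform of weight $8$ and level $2$, or of weight $4$ and level $6$. Further examples of level $2$ are in \cite{OWY}, and Wang \cite[Theorem 1.5]{Wg} extended the result for level $2$ to all newforms of root number $1$ and weight divisible by $4$. For level $1$ and every weight, Xue \cite[Theorem 1.2]{Xu}, building on Jin \cite{Ji}, excluded $p\equiv 3,5 \bmod 8$ and $p\equiv 7\bmod 16$. Each of these results leaves at least a quarter of the primes with root number $1$ untreated.

Our first theorem makes the untreated proportion arbitrarily small. It covers real and imaginary twists, and it has no hypothesis on the weight, the local components or the Galois representation.

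\begin{thm}\label{thm:1}
Let $S$ be a finite set of primes and $\delta>0$. There is a constant $B=B(S,\delta)$ such that the following hold for the newforms $f$ of all even weights whose level $N$ has no prime factor outside $S$.
\begin{enumerate}
\item If $N>B$ or $[\Q(f):\Q]>B$, then $\cE(f)$ is contained in a Frobenian set of density at most $\delta$. In particular,
\[
\limsup_{X\to\infty}\frac{\#\{p\leq X\mid p\in\cE(f)\}}{X/\log X}\leq\delta .
\]
\item With at most $B$ exceptions $f$ in total, $\cE(f)$ has lower density at most $\delta$ in the primes.
\end{enumerate}
\end{thm}

Here a Frobenian set is, up to finitely many primes, the set of $p$ whose Frobenius class lies in a given union of conjugacy classes of a finite Galois group over $\Q$.

The second theorem allows no exceptional imaginary twist. We write $w_q$ for the Atkin--Lehner sign of $f$ at $q$, and $a_n(h)$ for the $n$-th coefficient of a series $h$.

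\begin{thm}\label{thm:2}
Let $f$ be a newform of any even weight and level $\Gamma_0(N)$ with $\eps(\frac12,\pi)=1$. Assume one of the following.
\begin{enumerate}
\item $N=2^a$ with $a$ odd.
\item $N=6$ or $24$, and $w_3=1$.
\item $N=2^aq$ with $a\geq0$ and a prime $q\equiv5\bmod 8$, $w_q=1$, and some prime of $\Q(f)$ above $2$ divides $a_\ell(f)$ for all primes $\ell\nmid 2q$. The last condition is automatic for $q=5$.
\end{enumerate}
Then $L(\frac12,\pi\otimes\eta_p)\neq0$ for every prime $p\equiv3\bmod4$ with $\eps(\frac12,\pi\otimes\eta_p)=1$.
\end{thm}

The two main theorems of \cite{CW} are the case $(N,2k)=(2,8)$ of (1) and the case $(6,4)$ of (2). We do not prove Conjecture \ref{conj} for any single form. The obstruction is described in \S\ref{sec:7}.

We now outline the method. By Waldspurger's theory, it suffices to show that $a_p(g)\neq0$ for a suitable form $g$ of weight $k+\frac12$. Modulo $2$, such a form has integral weight, so Galois representations govern its coefficients. This idea is due to Ono and Skinner \cite{OS}. Moreover $T(\ell^2)$ reduces to the square of the integral weight operator $T_\ell$. Jin \cite{Ji} and Xue \cite{Xu} combine this fact with the Hecke algebra of level one found by Nicolas and Serre \cite{NS}. Jin also compares different weights by a $2$-adic twist, and Xue reduces a saturated lattice spanned by many eigenforms. We use both devices.

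For general level there is no explicit Hecke algebra, and we use pseudo-representations, as Bella\"iche \cite{Be} does for coefficients of integral weight forms. The main new step is Proposition \ref{prop:zero}. It says that, in characteristic $2$, a linear function of a trace with large image vanishes on a square class either identically or very rarely. It follows that a random tuple of primes, of fixed length, is exceptional for only boundedly many newforms at once. A double count then gives Theorem \ref{thm:1}.

In \S\ref{sec:2} we collect the results that we quote. Reduction modulo $2$ is treated in \S\ref{sec:3}, and the zeros of traces in \S\ref{sec:4}. Theorem \ref{thm:1} is proved in \S\ref{sec:5} and Theorem \ref{thm:2} in \S\ref{sec:6}. Two complements and the limits of the method are in \S\ref{sec:7}.

\section{Preliminaries}\label{sec:2}

We may assume $2\in S$. All levels are products of primes in $S$, and $\ell$ denotes a prime outside $S$ unless stated otherwise. Fix an isomorphism $\mathbb C\cong\overline{\Q}_2$. Let $v$ be the valuation with $v(2)=1$. ``Integral'' refers to $v$, and a bar denotes reduction to $\overline{\F}_2$.

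Modular forms of integral or half-integral weight have bounded coefficients in a finite extension of $\Q_2$, because their spaces have bases with coefficients in the integers of a number field \cite{SS}. If $V$ is spanned by finitely many series with this property, then the space $\overline V$ of reductions of its integral elements satisfies $\dim\overline V=\dim V$.

\subsection{Square classes and root numbers}

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$, and let $c\in G$ be a complex conjugation. We have $G^{\mathrm{ab}}=\U:=\prod_{q\in S}\Z_q^\times$. For a profinite group $H$, let $H^2$ be the closed subgroup generated by the squares.

A \emph{class} is an element $\alpha$ of the finite group $G/G^2=\U/\U^2$. We regard it as a coset in $G$, with invariant probability measure $\mu$. We also write $n\in\alpha$ if $n$ is a positive integer prime to $S$ with image $\alpha$. For such $n$ which are squarefree,
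\begin{equation}\label{eq:root}
\eps(\tfrac12,\pi\otimes\eta_n)=\eps(\tfrac12,\pi)\left(\frac{-N}{n}\right).
\end{equation}
This depends only on $\alpha$. We call $\alpha$ \emph{even} for $f$ if it equals $1$. Put $\chi_\alpha=1$ or $\chi_{-4}$ according as $\alpha\equiv1$ or $3\bmod4$.

\subsection{Modular forms of half-integral weight}

For a continuous character $w:\U\to\overline{\Q}_2^\times$, define an operator on series by
\[
a_n(T_w(\ell^2)h)=a_{\ell^2n}(h)+\left(\frac n\ell\right)\ell^{-1}w(\ell)a_n(h)+\ell^{-1}w(\ell)^2a_{n/\ell^2}(h).
\]
Shimura's operator $T(\ell^2)$ on $M_{k+1/2}(M,\chi)$ \cite{Sh1} is $T_w(\ell^2)$ for
\begin{equation}\label{eq:w}
w(u)=\chi(u)\,(\chi_{-4}(u)u_2)^k .
\end{equation}
We write $\theta(z)=\sum_{n\in\Z}e^{2\pi i n^2z}$.

\begin{prop}[Waldspurger]\label{prop:W}
Let $\alpha$ be even for $f$. There is a nonzero $g\in S_{k+1/2}(M,\chi)$, for some $M$ and $\chi$, with the following properties.
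\begin{enumerate}
\item[(W1)] $T(\ell^2)g=w(\ell)\chi_\alpha(\ell)\ell^{-k}a_\ell(f)\,g$ for all $\ell\notin S$.
\item[(W2)] If $n\equiv\alpha\bmod4$ is squarefree and $a_n(g)\neq0$, then $L(\frac12,\pi\otimes\eta_n)\neq0$.
\item[(W3)] $a_n(g)=0$ unless $n\in\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\alpha$ is even, \cite[Theorem B]{FH} gives a squarefree $n_0\in\alpha$ with $L(\frac12,\pi\otimes\eta_{n_0})\neq0$. Let $\psi$ be the standard character of $\A/\Q$ and $\psi_n(x)=\psi(nx)$. Let $\sigma$ be the theta lift of $\pi\otimes\eta_{n_0}$ to the metaplectic cover of $\SL_2(\A)$ with respect to $\psi_{n_0}$. We use the following results of \cite{Wa1,Wa3}, summarized in \cite[\S3]{BM}.
\begin{itemize}
\item $\sigma$ is irreducible and cuspidal, is the product of the local lifts, and has a nonzero $\psi_{n_0}$-th Fourier coefficient.
\item $\sigma$ lies in the packet of $\pi\otimes\chi_\alpha$ relative to $\psi$. It is unramified outside $S$, and $\sigma_\infty$ is holomorphic of lowest weight $k+\frac12$.
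\item For $n$ as in (W2), the $\psi_n$-th coefficient vanishes on $\sigma$ unless $L(\frac12,\pi\otimes\eta_n)\neq0$.
\end{itemize}
Thus every classical form of weight $k+\frac12$ in $\sigma$ which has a character and is spherical outside $S$ satisfies (W1) and (W2). See \cite{Wa2} for the classical normalization.

For $q\in S$, the representation $\sigma_q$ is $\psi_{n_0}$-generic. So it has a nonzero vector on which $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ acts by $\psi(n_0x)$ for all $x\in(4q)^{-1}\Z_q$. These vectors give a nonzero form on some $\Gamma_1(M)$ satisfying (W3). The diamond operators preserve (W3), since the diagonal torus scales the additive character by squares. We take a nonzero eigencomponent for these operators.
\end{proof}

\subsection{Traces}

By a \emph{trace} we mean a function $t$ from $G$ to a commutative $\F_2$-algebra such that
\begin{equation}\label{eq:trace}
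t(1)=0,\qquad t(xy)=t(yx),\qquad t(x)t(y)=t(xy)+t(xy^{-1}).
\end{equation}
Then $t(y^2)=t(y)^2$, and $y\mapsto t(y)^2$ is again a trace.

Traces are the two-dimensional determinants of \cite[Lemma 1.9]{Ch} whose determinant character is trivial. We quote two facts about them. First, a trace with values in an algebraically closed field $K$ comes from a semisimple representation $G\to\SL_2(K)$ \cite[Theorem 2.12]{Ch}. Second, a continuous trace with values in a finite field $\F$ has a universal continuous deformation $t:G\to R$ among $\F$-algebras. The ring $R$ is complete, local and Noetherian, and $t(G)$ generates it topologically \cite[Propositions 3.3 and 3.7]{Ch}.

\section{Reduction modulo \texorpdfstring{$2$}{2}}\label{sec:3}

For $m$ prime to $S$, define commuting operators on series over $\overline{\F}_2$ by $a_n(T_mh)=\sum_{d\mid(m,n)}a_{mn/d^2}(h)$. Then
\[
a_1(T_mh)=a_m(h),\qquad a_n(T_\ell^2h)=a_{\ell^2n}(h)+\mathbf 1_{\ell\nmid n}\,a_n(h)+a_{n/\ell^2}(h).
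\]
Hence $T_w(\ell^2)$ reduces to $T_\ell^2$ whenever $\overline w=1$.

On $\bigoplus_{j=2}^JM_j(\Gamma_1(M))$, let $\mathbf T_m$ be the usual Hecke operator, and let $D_u$ act by $u^{j-1}\langle u\rangle$ in weight $j$. Here $m$ and $u$ are positive and prime to $S$. Let $\T$ be the $\Z_2$-algebra that these operators generate. The Galois representations of the eigenforms give continuous maps $\tr,\det:G\to\T$ with $\tr(\Frob_\ell)=\mathbf T_\ell$, $\det(\Frob_\ell)=D_\ell$ and $\tr(c)=0$. The expansion of an element of the direct sum means the sum of the expansions of its components.

\begin{lem}\label{lem:trace}
Let $F$ be an element of this direct sum such that every $D_uF$ has integral expansion with the same reduction $\overline F$. Then $\T$ acts on the space generated by $\overline F$ under the $T_\ell$, with $\mathbf T_\ell$ acting as $T_\ell$ and $D_\ell$ as $1$. The image of $\tr$ is a locally constant trace $t$ with $t(\Frob_\ell)=T_\ell$ and $t(c)=0$.
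\end{lem}

\begin{proof}
The operators $\mathbf T_mD_u$ span $\T$, and $a_n(\mathbf T_mD_uF)=\sum_{d\mid(m,n)}a_{mn/d^2}(D_{du}F)$. So $\mathbf T_mD_uF$ is integral and reduces to $T_m\overline F$. Therefore reduction is defined on $\T F$ and carries $\mathbf T_\ell$ to $T_\ell$ and $D_\ell$ to $1$. Now $\det$ becomes trivial by Chebotarev's theorem, and \eqref{eq:trace} follows from $\tr(x)\tr(y)=\tr(xy)+\det(y)\tr(xy^{-1})$.
\end{proof}

Next we remove the dependence on the weight. Choose a finite set $\mathcal W$ of characters of $\U$ of $2$-power order whose restrictions give all characters of $\{\pm1\}^S$. A character of $\U$ which is trivial on $\{\pm1\}^S$ is a square. So for $f,\alpha,g,w$ as in Proposition \ref{prop:W}, there is a continuous character $\xi$ with $w_0:=w\xi^2\in\mathcal W$. Put $h_{f,\alpha}=g\otimes\xi$, the series with coefficients $\xi(n)a_n(g)$. Then
\begin{equation}\label{eq:eigen}
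T_{w_0}(\ell^2)h_{f,\alpha}=w_0(\ell)\chi_\alpha(\ell)\ell^{-k}a_\ell(f)\,h_{f,\alpha}.
\end{equation}
Let $\overline\rho_f:G\to\SL_2(\overline{\F}_2)$ be the semisimple residual representation of $f$. We call $(\alpha,w_0,\overline\rho_f)$ the \emph{type} of $(f,\alpha)$.

\begin{lem}\label{lem:V}
Let $f_1,\dots,f_m$ be distinct newforms such that the $(f_i,\alpha)$ have the same type $(\alpha,w_0,\overline\rho)$. Let $V$ be the span of the $h_{f_i,\alpha}$. Then $\dim\overline V=m$, and $T_\ell^2-\tr\overline\rho(\Frob_\ell)$ is a nilpotent endomorphism of $\overline V$. Every element of $\overline V$ has the form $\overline F$ with $F$ as in Lemma \ref{lem:trace}.
\end{lem}

\begin{proof}
The systems of eigenvalues in \eqref{eq:eigen} are distinct by strong multiplicity one, and they all reduce to $\tr\overline\rho(\Frob_\ell)$. This proves the first two assertions.

Let $h=\sum_i\gamma_i\,g_i\otimes\xi_i$ be integral. Choose locally constant functions $\phi_i$ on $\U$ so close to $\xi_i$ that $v(\gamma_i(\phi_i(u)-\xi_i(u))a_n(g_i))>0$ for all $u$ and $n$. Put $F=\sum_i\gamma_i\,\theta\cdot(g_i\otimes\phi_i)$. Expanding $\phi_i$ in Dirichlet characters, we see that $F$ is a sum of forms of integral weight and that
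\[
D_uF=\chi_{-4}(u)\sum_i\gamma_iw_i(u)\,\theta\cdot\bigl(g_i\otimes\phi_i(u^2\,\cdot\,)\bigr).
\]
This is congruent to $\chi_{-4}(u)w_0(u)\theta h$, which reduces to $\overline h$.
\end{proof}

\section{Zeros of traces}\label{sec:4}

Fix a continuous semisimple $\overline\rho:G\to\SL_2(\overline{\F}_2)$ and a finite field $\F$ containing its traces. Let $t:G\to R$ be the universal deformation of the trace $(\tr\overline\rho)^{1/2}$. The subring $R_0=\{z^2\mid z\in R\}$ is complete, local and Noetherian, and $R$ is finite over it. For a class $\alpha$, put
\[
P_\alpha=\sum_{x\in\alpha}R_0\,t(x)\subset R .
\]
This is a finitely generated $R_0$-module. Submodules of such modules are closed, so all the zero sets below are closed.

For a prime $\fp$ of $R_0$, let $K$ be an algebraic closure of its residue field. Let $\rho_\fp:G\to\SL_2(K)$ be the semisimple representation with $\tr\rho_\fp(y)=t(y)^2\bmod\fp$. If $\fp$ is maximal, then $\rho_\fp=\overline\rho$. Otherwise $\rho_\fp$ has infinite image, because its traces generate $R_0/\fp$ topologically.

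\subsection{One linear condition}

\begin{prop}\label{prop:zero}
For $\delta>0$ there is $n_1=n_1(S,\delta)$ with the following property. Let $\lambda:P_\alpha\to K$ be a nonzero $R_0$-linear map, and put $Z=\{x\in\alpha\mid\lambda(t(x))=0\}$. If $\#\rho_\fp(G)\geq n_1$, then $\mu(Z)\leq\delta$. In particular, $\mu(Z)=0$ if $\fp$ is not maximal.
\end{prop}

Write $\rho=\rho_\fp$. We first choose a subgroup on which $\tr\rho$ is well spread.

\begin{lem}\label{lem:H}
Let $\kappa>0$. If $\#\rho(G)$ is infinite, or large in terms of $S$ and $\kappa$, then there is a subgroup $H\subset G$ on which every fibre of $\tr\rho$ has Haar probability at most $\kappa$. Either $H=G$, or $H$ is open of index two, $c\notin H$, and $\rho(H)$ lies in a torus.
\end{lem}

\begin{proof}
Apply Dickson's classification if $\rho(G)$ is finite, and take its Zariski closure, which is reductive, otherwise. Up to conjugation, $\rho(G)$ equals some $\SL_2(\F_{2^s})$, or is Zariski dense in $\SL_2$, or normalizes a maximal torus.

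In the first case take $H=G$. Each fibre has measure at most $1/(2^s-1)$.

In the second case take $H=G$ again. Let $E$ be the finite-dimensional space spanned by $1$ and the functions $y\mapsto\tr\rho(zy)$, $z\in G$. Suppose that some nonzero subspace $E'\subset E$ has a common zero set of positive measure, and take $E'$ maximal. The zero sets of two distinct left translates of $E'$ then meet in a null set. So $E'$ has only finitely many translates, and it vanishes on a coset of its stabilizer, a subgroup of finite index. This coset has Zariski dense image, so $E'=0$, a contradiction. Hence every fibre is null.

In the last case let $H$ be the preimage of the torus. It is open, since it contains the nonempty open set where $\tr\rho\neq0$. Write $\rho|_H=\nu\oplus\nu^{-1}$. The kernel of $\nu$ is the zero set of $\tr\rho$ in $H$, so it is closed. Each fibre has measure at most $2/\#\nu(H)$.

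It remains to exclude the case where $H$ belongs to a real quadratic field $L$. By class field theory, a subgroup of $\nu(H)$ of bounded index is a quotient of $\prod_{q\in S}(\mathcal O_L\otimes\Z_q)^\times$ by a closed subgroup containing the norms and the totally positive units. Modulo norms, this product contains $\prod_{q\in S}\Z_q$ with finite index, and a unit of infinite order has infinite order in each factor. Thus $\#\nu(H)$ is bounded in terms of $L$ and $S$. Only finitely many $L$ are unramified outside $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Take $H$ as in Lemma \ref{lem:H}, with $\kappa<1$ to be chosen, and put $\Phi=\lambda\circ t$.

\emph{Step 1. $\Phi$ is not identically zero on any coset $\beta\subset\alpha$ of $H^2$.}
This is clear if $H=G$. Suppose that $H$ has index two. For $\beta\in G/H^2$, let $\cV(\beta)$ be the $(R_0)_\fp$-span of $t(\beta)$ in the localization $R_\fp$. For $u\in H$, \eqref{eq:trace} gives $t(u)\cV(\beta)\subset\cV(\beta u)$. If $\rho(u)\neq1$, then $t(u)^2$ is a unit of $(R_0)_\fp$, so this inclusion is an equality. Since $t(cuc)=t(u)$, we get
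\[
\cV(\beta\cdot u\cdot cuc)=t(u)^2\cV(\beta)=\cV(\beta).
\]
Such elements $u$ generate $H$, and $u\mapsto(uc)^2$ is a homomorphism from $H$ onto $G^2/H^2$. Hence $\cV(\beta)=(P_\alpha)_\fp$ for all $\beta\subset\alpha$, which proves the claim.

Now fix $\beta\subset\alpha$, and let $\zeta$ be the relative measure of $Z$ in $\beta$. Since $Z$ is closed, Step 1 gives $\zeta<1$. For independent uniform $x\in\beta$ and $y\in H$, put
\[
\Pi=\Pr(x\notin Z,\ xy^2\in Z).
\]

\emph{Step 2. A lower bound for $\Pi$.}
Consider the operator $(\mathsf A\phi)(x)=\int_H\phi(xy^2)\,dy$ on $L^2(\beta H)$. On an irreducible representation of $H$, it acts by the Frobenius--Schur indicator divided by the dimension. This scalar is at most $\frac12$ unless the representation is a character of $H/H^2$. The function $\mathbf 1_{Z\cap\beta}-\zeta\mathbf 1_\beta$ is orthogonal to these characters. Therefore $\Pr(x\in Z,\ xy^2\in Z)\leq\zeta^2+\frac12\zeta(1-\zeta)$, that is,
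\begin{equation}\label{eq:lower}
\Pi\geq\tfrac12\zeta(1-\zeta).
\end{equation}

\emph{Step 3. An upper bound for $\Pi$.}
For $j\in\widehat\Z^\times$, the map $y\mapsto y^j$ permutes every finite quotient of $H$, so it preserves Haar measure. Thus $\Pi=\Pr(x\notin Z,\ xy^{2j}\in Z)$, where $j\in\widehat\Z^\times$ is a third independent uniform variable.

Fix $x\notin Z$ and $y$. For $i,j\in\widehat\Z$, \eqref{eq:trace} gives
\[
t(y^{i-j})^2\,t(x)=t(y^i)^2\,t(xy^{2j})+t(y^j)^2\,t(xy^{2i}).
\]
Apply $\lambda$. If $xy^{2i}$ and $xy^{2j}$ both lie in $Z$, then $i-j$ lies in
\[
I_y=\{i\in\widehat\Z\mid\tr\rho(y^i)=0\}.
\]
This is a closed subgroup of $\widehat\Z$, because the $\rho(y^i)$ commute and trace zero means unipotent. So the $j$ with $xy^{2j}\in Z$ lie in a single coset of $I_y$.

Let $J\geq1$ be an integer. If $I_y$ has index at most $J$, then the eigenvalues of $\rho(y)$ have order at most $J$. This leaves at most $J^2$ values for $\tr\rho(y)$, so it has probability at most $J^2\kappa$. Otherwise $I_y\subset n\widehat\Z$ for some $n>J$, and a coset of $I_y$ has measure at most $1/\varphi(n)$ in $\widehat\Z^\times$. Hence
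\[
\Pi\leq(1-\zeta)\Bigl(J^2\kappa+\max_{n>J}\varphi(n)^{-1}\Bigr).
\]
Comparing with \eqref{eq:lower} and cancelling $1-\zeta$, we obtain $\zeta\leq2J^2\kappa+2\max_{n>J}\varphi(n)^{-1}$. Choosing first $J$ and then $\kappa$ makes this at most $\delta$ for every $\beta$.
\end{proof}

\subsection{Several conditions}

For $\mathbf x=(x_1,\dots,x_r)\in\alpha^r$ and an integer $b\geq0$, put
\[
Q(\mathbf x)=P_\alpha\Big/\sum_{i=1}^rR_0\,t(x_i),\qquad \Omega_b=\{\mathbf x\in\alpha^r\mid\dim_\F Q(\mathbf x)\geq b\}.
\]

\begin{prop}\label{prop:Omega}
The set $\Omega_b$ is open, closed, and stable under conjugation in each variable. For every sufficiently large $r$, its measure tends to $0$ as $b\to\infty$.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R_0$. By Nakayama's lemma, $\dim_\F Q\geq b$ if and only if $\dim_\F Q/\mathfrak m^bQ\geq b$. This depends only on the images of the $t(x_i)$ in the finite module $P_\alpha/\mathfrak m^bP_\alpha$, which proves the first assertion.

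Suppose that $P_\alpha$ has $e$ generators. Let $Q$ be a quotient of $P_\alpha$ whose support has dimension $d\geq1$. The support contains finitely many primes $\fp$ with $\dim R_0/\fp=d$. At each of them the fibre of $Q$ has dimension between $1$ and $e$. By Proposition \ref{prop:zero}, for almost all $x$ the image of $t(x)$ in each of these fibres is nonzero. So dividing $Q$ successively by $e$ random elements $t(x)$ almost surely lowers the dimension of its support.

By Fubini's theorem, $Q(\mathbf x)$ is therefore finite for almost all $\mathbf x$ once $r\geq e\dim R_0$. Thus the decreasing sets $\Omega_b$ have null intersection.
\end{proof}

\section{Modular forms of arbitrary level}\label{sec:5}

\subsection{Common exceptional primes}

Let $f_1,\dots,f_m$ and $V$ be as in Lemma \ref{lem:V}. Let $A$ be the $\F$-algebra generated by the $T_\ell$ on the space that they generate from $\overline V$. Applying Lemma \ref{lem:trace} to a basis of $\overline V$ gives a trace $G\to A$. By Lemma \ref{lem:V}, the finite algebra $A$ is local and this trace deforms $(\tr\overline\rho)^{1/2}$. So $R$ acts through $A$, with $t(\Frob_\ell)$ acting as $T_\ell$. The subring $R_0$ acts by polynomials in the $T_\ell^2$, and hence it preserves $\overline V$.

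For $\overline h\in\overline V$, put $\Lambda_{\overline h}(T)=a_1(T\overline h)$, and define
\[
Z_V=\{x\in\alpha\mid\Lambda_{\overline h}(t(x))=0\text{ for all }\overline h\in\overline V\}.
\]
This set is open, closed and stable under conjugation.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item If $p\in\alpha$ lies in every $\cE(f_i)$, then $\Frob_p\in Z_V$.
\item We have $Z_V^r\subset\Omega_{m-1}$.
\item If $m=1$ and $\#\overline\rho(G)\geq\max(2,n_1(S,\delta))$, then $\mu(Z_V)\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the $p$-th coefficient vanishes on $V$ by (W2), and hence on $\overline V$.

For $n\in\alpha$, the Hecke recurrence writes $T_n$ as a sum of monomials $T_{\ell_1}\cdots T_{\ell_j}$ with $\ell_1\cdots\ell_j\in\alpha$. By \eqref{eq:trace}, such a monomial with $j\geq1$ is a sum of elements $t(x)$ with $x\in\alpha$. So $T_n$ is in the image of $\F+P_\alpha$. By (W3), the map $\overline h\mapsto\Lambda_{\overline h}|_{\F+P_\alpha}$ is therefore injective.

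If $x_1,\dots,x_r\in Z_V$, then every $\Lambda_{\overline h}$ kills $\sum_iR_0t(x_i)$, since $R_0$ preserves $\overline V$. Hence $m\leq1+\dim_\F Q(\mathbf x)$, which is (2).

In (3), $R_0$ acts on the line $\overline V$ through its residue field. So for $\overline h\neq0$, the map $\Lambda_{\overline h}:P_\alpha\to\overline{\F}_2$ is $R_0$-linear. If it were zero, injectivity would force $a_1(\overline h)\neq0$, so that $\alpha=G^2$. But then $\Lambda_{\overline h}(t(y^2))=\tr\overline\rho(y)\,a_1(\overline h)$ is nonzero for some $y$, because $\overline\rho$ is semisimple and nontrivial. Thus the map is nonzero and Proposition \ref{prop:zero} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Call $f$ \emph{large} if $\#\overline\rho_f(G)\geq\max(2,n_1(S,\delta))$, and \emph{small} otherwise. If $f$ is large, apply Lemma \ref{lem:Z} (1) and (3) to each even class. This shows that $\cE(f)$ lies in a Frobenian set of density at most $\delta$.

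By the Hermite--Minkowski theorem, the small forms have finitely many types, say $C$. By Proposition \ref{prop:Omega}, we can choose $r,b\geq1$ such that $\Omega_b$ has measure less than $\delta^r/2$ for each of these types.

We prove (1). The Galois conjugates of $f$ have the same even classes as $f$, and the same set $\cE(f)$ by Shimura's algebraicity theorem \cite{Sh2}. So we may assume that they are all small. Suppose $[\Q(f):\Q]>Cb$. For each even class, $b+1$ of the conjugates have the same type. For these, Lemma \ref{lem:Z} (2) gives $\mu(Z_V)^r<\delta^r$. By Lemma \ref{lem:Z} (1), the union of the $Z_V$ over the even classes defines the required Frobenian set.

It remains to see that $N$ is bounded when $[\Q(f):\Q]\leq Cb$. Fix $\ell\notin S$ and let $q\in S$. A residual representation of $f$ at a place above $\ell$ has image of bounded order. It is therefore split by one of finitely many extensions of $\Q_q$, and its Swan conductor at $q$ is bounded. Reduction does not change the Swan conductor. The exponent of $q$ in $N$ exceeds the Swan conductor by at most $2$ \cite{Ca}, and (1) follows.

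We prove (2). Take $m$ distinct newforms for which $\cE(f)$ has lower density greater than $\delta$. They are all small. Choose $X$ so large that the following two conditions hold.
\begin{itemize}
\item Each of these $f$ has an even class in which $\cE(f)$ contains a proportion greater than $\delta$ of the primes up to $X$.
\item For each of the $C$ types, the proportion of $r$-tuples of primes up to $X$ in $\alpha$ whose Frobenius elements lie in $\Omega_b$ is at most $\delta^r/2$.
\end{itemize}
The second condition holds for large $X$ by Chebotarev's theorem. Among the pairs $(f,\alpha)$ given by the first condition, some $m'\geq m/C$ have the same type.

For an $r$-tuple of primes up to $X$ in this $\alpha$, count the forms among these $m'$ for which every entry lies in $\cE(f)$. The average count is at least $m'\delta^r$. By Lemma \ref{lem:Z} (1) and (2), the count is at most $b$ for tuples outside $\Omega_b$. Hence
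\[
m'\delta^r\leq b+\tfrac12m'\delta^r ,
\]
and $m\leq2Cb\,\delta^{-r}$. \qed

\section{Modular forms for \texorpdfstring{$N=2^a$ and $N=2^aq$}{special levels}}\label{sec:6}

In this section we prove Theorem \ref{thm:2}. By \eqref{eq:root}, a prime $p\equiv3\bmod4$ not dividing $N$ gives root number $1$ exactly when $\left(\frac Np\right)=-1$.

\subsection{A criterion, and the case $N=2^a$}\label{sec:crit}

Let $\overline h=\overline F\neq0$ be as in Lemma \ref{lem:trace}, and suppose $T_\ell^2\overline h=0$ for all $\ell\notin S$. Put $\Lambda(T)=a_1(T\overline h)$. We make three observations.

First, $t(y)^2=0$ for all $y$, and so $t(xy^4)=t(x)$. Hence $t$ factors through a finite $2$-group, which is generated by any elements $x_1,\dots,x_s$ that generate $G/G^2$. The Fricke reduction \cite{Ho}, which uses only \eqref{eq:trace}, writes each value of $t$ as a polynomial in the $t(x_{i_1}\cdots x_{i_j})$ with $i_1<\dots<i_j$. By nilpotence there is no constant term.

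Second, define the \emph{degree} of a monomial $t(y_1)\cdots t(y_j)$ to be the class of $y_1\cdots y_j$. By Chebotarev's theorem, the value of $\Lambda$ on this monomial is a sum of coefficients $a_n(\overline h)$ with $n$ in that class.

Third, let $\mathfrak a$ be the ideal generated by $t(G)$. Since $t(xy^2)=t(x)+t(xy)t(y)$, we have the following criterion:
\begin{equation}\label{eq:crit}
\text{if $\Lambda(\mathfrak a^2)=0$ and $\Lambda(t(x))\neq0$ for one $x\in\alpha$, then $a_p(\overline h)\neq0$ for all primes $p\in\alpha$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2} (1)]
Here $S=\{2\}$ and $\alpha$ is the class $3\bmod8$. By Tate's theorem \cite{Ta}, $\overline\rho_f$ is trivial. Scale $g$ from Proposition \ref{prop:W} so that it is integral and $\overline g\neq0$. Its character has $2$-power order, so the above applies to $F=g\theta$.

Take the generators $c$ and $x\in\alpha$. The Hecke algebra is spanned by $1$, $t(x)$, $t(cx)$ and $t(x)t(cx)$, of degrees $1,3,5,7\bmod8$. By (W3), $\Lambda$ kills all of them except $t(x)$. As $\Lambda\neq0$, the result follows from \eqref{eq:crit} and (W2).
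\end{proof}

\subsection{Congruences for Hecke eigenvalues}

From now on $S=\{2,q\}$ and $N=2^aq$, with a prime $q\equiv\pm3\bmod8$.

\begin{lem}\label{lem:cong}
If $q=3$ or $5$, then $v(a_\ell(f))>0$ for all $\ell\notin S$. If $N\mid24$, then $a_\ell(f)\equiv\ell+1\bmod\sqrt8$.
\end{lem}

\begin{proof}
Let $D$ be the definite quaternion algebra of discriminant $q$, and put $b=\max(a,3)$. The Jacquet--Langlands correspondence attaches to $f$ a nonzero function $\phi:D^\times\backslash D_{\A_f}^\times\to\mathrm{Sym}^{2k-2}\overline{\Q}_2^2$. It is invariant under the units of a maximal order away from $2$, and $\phi(xu)=u^{-1}\phi(x)$ for $u\in K_0(2^b)\subset\GL_2(\Z_2)$. Its Hecke eigenvalue at $\ell$ is $a_\ell(f)$, up to an even power of $\ell$.

After conjugation by $\mathrm{diag}(\sqrt8,1)$, the elements of $K_0(8)$ are integral and are diagonal modulo $\sqrt8$. So $u$ acts on the $i$-th monomial by $\chi_{-4}(\det u)^i$ modulo $\sqrt8$. Scale $\phi$ so that its coordinates are integral and the $i$-th one takes a unit value. Multiply this coordinate by $(\chi_{-4}\circ\mathrm{Nm})^i$. The result is a function modulo $\sqrt8$ on the class set of an Eichler order of level $2^b$. It takes a unit value and has eigenvalues $\pm a_\ell(f)$.

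Reduce this function to $\overline{\F}_2$. The span of its translates under the pro-$2$ group $K_0(2)$ has a nonzero fixed vector. For $q=3,5$ the Eichler order of level $2$ has class number one (see the list in \cite[\S2.2]{CW}). So this vector is constant, and $\overline{a_\ell(f)}=\overline{\ell+1}=0$.

Now let $q=3$ and $b=3$. The class number is $2$, since $X_0(24)$ has genus one and is new. The mass is also $2$, so the Brandt matrices are symmetric. Their eigenvalues are $\ell+1$ and $a_\ell(X_0(24))$. The off-diagonal entries are thus $\frac12\#X_0(24)(\F_\ell)$, which is divisible by $4$ because $X_0(24)$ has $8$ rational torsion points. So the Brandt matrix is the scalar $\ell+1$ modulo $4$, and $a_\ell(f)\equiv\pm(\ell+1)\equiv\ell+1\bmod\sqrt8$.
\end{proof}

\subsection{The local component at $q$}

In a decomposition group at $q$, choose an arithmetic Frobenius element $\gamma$ and a lift $\tau$ of a generator of tame inertia. Then $c,\tau,\gamma$ form a basis of $G/G^2$. Their images modulo $8$ are $-1,1,q$, and $\tau$ is a nonsquare at $q$. Put
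\[
t_1=t(c\gamma),\qquad t_2=t(c\tau),\qquad t_3=t(c\tau\gamma).
\]
Let $\alpha$ be even for $f$. For squarefree $n\in\alpha$, the component of $\pi\otimes\eta_n$ at $q$ is the Steinberg representation $\St$ if $w_q\eta_n(q)=-1$, and its unramified quadratic twist otherwise. We call $\alpha$ \emph{split} and \emph{nonsplit} in these respective cases.

We use the following description of $\sigma_q$ in the proof of Proposition \ref{prop:W} (\cite{Wa2,Wa3}, \cite[\S8]{BM}; see also \cite{Ko}). In the split case, $\sigma_q$ is the odd Weil representation attached to $\psi_{n_0}$. In the nonsplit case it is a special representation with a line of Iwahori-fixed vectors. On the corresponding forms of level $2^bq$, formula (W1) also holds for $\ell=q$. There $T(q^2)=U^2$, where $a_n(Uh)=a_{qn}(h)$.

\begin{lem}\label{lem:split}
Suppose that $\overline\rho_f$ is trivial, and that $\alpha$ is even, split, and contains one of $c\gamma$, $c\tau$, $c\tau\gamma$. Then $\cE(f)$ contains no prime of $\alpha$.
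\end{lem}

\begin{proof}
Realize $\sigma_q$ on the odd Schwartz functions on $\Q_q$. As the local vector of $g$, take an odd character of $(\Z_q/q\Z_q)^\times$ of $2$-power order, extended by zero. Then (W1)--(W3) hold and $\chi$ has $2$-power order. Scale $g$ so that it is integral and $\overline g\neq0$, and put $F=g(z)\theta(qz)$.

Let $K'$ be the conjugate of $\SL_2(\Z_q)$ which fixes $\theta(qz)$. It acts on the functions on $\Z_q/q\Z_q$ by the finite Weil representation. So $F$ generates under $K'$ one of the two cuspidal representations of $\SL_2(\F_q)$ of dimension $(q-1)/2$. The operators $\mathbf T_\ell$ preserve the sum of these two isotypic spaces, so every eigencomponent of $F$ lies in this sum.

The cuspidal representations of $\GL_2(\F_q)$ which contain one of these two are attached to the characters $\vartheta$ of $\F_{q^2}^\times$ with $\vartheta^{q-1}$ of order $2$. Hence, up to twist, each eigencomponent is at $q$ a supercuspidal representation of depth zero attached to such a $\vartheta$. By \cite{Ca}, its Galois representation at $q$ is induced from the unramified quadratic extension, and the two eigenvalues of $\tau$ have ratio $-1$. Thus $t(\gamma)=t(\tau\gamma)=t(\tau)=0$.

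By \S\ref{sec:crit}, the Hecke algebra is spanned by the eight squarefree monomials in $t_1,t_2,t_3$. Their degrees are distinct, and the one of degree $\alpha$ is some $t_i$. Now (W3), \eqref{eq:crit} and (W2) give the result.
\end{proof}

In the nonsplit case we take the Iwahori-fixed vector at $q$, and the same vector at $2$ as before. The character of the resulting form is even of $2$-power conductor, so it is a square. After twisting we obtain a nonzero $g\in S_{k+1/2}(2^bq)$ with trivial character. It satisfies (W2), and (W1) for all odd $\ell$ including $q$. In place of (W3) it satisfies
\begin{equation}\label{eq:supp}
a_n\neq0\ \Longrightarrow\ n\equiv\alpha\bmod8,\ \text{ and either }q\mid n\text{ or }n\in\alpha .
\end{equation}
Indeed, the other class congruent to $\alpha$ modulo $8$ has root number $-1$, so (W2) and (W1) show that $g$ vanishes on it. Since $a_q(f)=-w_qq^{k-1}$, the eigenvalue of $U^2$ on $g$ is an odd integer.

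\begin{lem}\label{lem:nonsplit}
Let $h\in M_{k+1/2}(2^bq)$ be integral with trivial character. Suppose that $\overline h\neq0$ satisfies \eqref{eq:supp}, $U^2\overline h=\overline h$, and $T_\ell^2\overline h=0$ for all $\ell\notin S$.
\begin{enumerate}
\item If $\alpha\equiv-q\bmod8$, then $a_p(\overline h)\neq0$ for all primes $p\in\alpha$.
\item If $\alpha\equiv q\bmod8$, then $a_q(\overline h)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F=h\theta\in M_{k+1}(2^bq,\chi_{-4}^{k+1})$. Each Galois representation occurring in this space is either unramified at $q$ or special at $q$. In the latter case $\gamma$ acts on the unramified quotient by the scalar $U$ \cite{Ca}. In both cases we have
\begin{gather*}
\tr(\tau)=2,\qquad \tr(\tau\gamma)=\tr(\gamma),\qquad U^2-\tr(\gamma)U+\det(\gamma)=0,\\
\tr(c\tau\gamma)-\tr(c\gamma)=U\bigl(\tr(c\tau)-\tr(c)\bigr).
\end{gather*}
The last identity follows from $(\tau-1)(\gamma-U)=0$. Adjoin $U$ to the Hecke algebra of $\overline h$. Since $U^2=1$ there, we obtain
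\[
t(\tau)=t(\gamma)=t(\tau\gamma)=0,\qquad t_3=t_1+Ut_2 .
\]
Give $U$ the degree $q$ modulo $8$. The enlarged algebra is spanned by the following elements.
\[
\begin{array}{c|cccc}
\text{degree modulo }8&1&-1&-q&q\\ \hline
&1,\ Ut_1t_2&t_2,\ Ut_1&t_1,\ t_3&U,\ t_1t_2
\end{array}
\]
The functional $\Lambda$ is nonzero on this algebra, and it kills the columns of degree other than $\alpha\bmod8$.

In case (1), $\Lambda$ kills $\mathfrak a^2$, which is spanned by $t_1t_2$ and $Ut_1t_2$. It is nonzero on $t_1$ or $t_3$, and by \eqref{eq:supp} this element has degree $\alpha$. So \eqref{eq:crit} applies.

In case (2), we have $t_1t_2=t_3t_2$. The two sides have the distinct degrees $\tau\gamma$ and $\gamma$, so $\Lambda(t_1t_2)=0$ by \eqref{eq:supp}. Hence $a_q(\overline h)=\Lambda(U)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2} (3)}

Choose the isomorphism $\mathbb C\cong\overline{\Q}_2$ to induce the given prime above $2$. Then $\overline\rho_f$ is trivial, and for $q=5$ this is automatic by Lemma \ref{lem:cong}. Let $p\equiv3\bmod4$ satisfy $\left(\frac Np\right)=-1$, and let $\alpha$ be its class.

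If $p\equiv3\bmod8$, then $\alpha\equiv-q\bmod8$, so $\alpha$ contains $c\gamma$ or $c\tau\gamma$. We use Lemma \ref{lem:split} if $\alpha$ is split, and Lemma \ref{lem:nonsplit} (1) with (W2) otherwise.

If $p\equiv7\bmod8$, then $\eta_p(q)=\left(\frac qp\right)=-1$. So $\alpha$ contains $c\tau$, and it is split because $w_q=1$. Lemma \ref{lem:split} applies. \qed

\subsection{Proof of Theorem \ref{thm:2} (2)}

Now $q=3$, and $\overline\rho_f$ is trivial by Lemma \ref{lem:cong}. We must treat $p=3$ and $p\equiv7,11\bmod24$. The class $7\bmod24$ contains $c\tau$ and is split, so Lemma \ref{lem:split} applies to it.

The class $\alpha=11\bmod24$ is nonsplit. By Lemma \ref{lem:nonsplit} (2), we can normalize $g$ to be integral with $a_3(g)=1$. By (W2), this settles $p=3$. For the other primes we compare $g$ with an Eisenstein series, dividing their difference by its content as in \cite[\S5]{Ji}.

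Let $r(m)$ be the number of representations of $m$ by $3x^2+4(y^2-yz+z^2)$. This is the ternary form of the maximal order of discriminant $3$, which has class number one. By \cite[\S12]{Gr}, its theta series lies in $M_{3/2}(12)$ and has eigenvalue $\ell+1$ under $T(\ell^2)$. Moreover $r(9m)=r(m)$, and
\[
r(m)=6\left(1-\left(\frac{-m}{3}\right)\right)h(-m)
\]
for fundamental discriminants $-m<-4$, where $h(-m)$ is the class number. Put
\[
g_0=\frac1{12}\sum_{n\equiv3\,(8)}(-1)^{(n-3)/8}\,r(8n)\,e^{2\pi inz}.
\]
The series with coefficients $r(8n)$ has character $\chi_8$. The sign, extended by zero, is a combination of characters of conductor $16$, all of which have square $\chi_8$. So $g_0\in M_{3/2}(2^b\cdot3)$ has trivial character for $b$ large, and
\[
T(\ell^2)g_0=\chi_8(\ell)(\ell+1)g_0,\qquad U^2g_0=-g_0,\qquad a_3(g_0)=1 .
\]
It satisfies \eqref{eq:supp}, since $r(m)=0$ for $m\equiv2\bmod3$. Lemma \ref{lem:nonsplit} (2), applied to a suitable multiple, shows that $g_0$ is integral.

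For trivial character, \eqref{eq:w} gives $w\equiv1\bmod4$, so $T(\ell^2)$ modulo $4$ does not depend on the weight. By (W1) and Lemma \ref{lem:cong}, both $g$ and $g_0$ have eigenvalue $\ell+1$ modulo $\sqrt8$. Since $a_3(f)=-3^{k-1}$, the eigenvalue of $U^2$ on $g$ is $(-3)^k/3\equiv-1\bmod4$.

Suppose that a coefficient $\beta$ of $g-g_0$ of least valuation has $v(\beta)\leq1$. Since $\theta^2\equiv1\bmod4$, the form $(g-g_0\theta^{2k-2})/\beta$ is integral and has the same nonzero reduction as $(g-g_0)/\beta$. By the previous paragraph it satisfies the hypotheses of Lemma \ref{lem:nonsplit} (2). But its third coefficient is zero, a contradiction.

Hence $v(a_p(g)-a_p(g_0))>1$ for all $p$. For $p\equiv11\bmod24$ we have $a_p(g_0)=\pm h(-8p)$. As $\left(\frac2p\right)=-1$, genus theory gives $h(-8p)\equiv2\bmod4$. Thus $v(a_p(g))=1$, and (W2) completes the proof. \qed

\section{Other cases}\label{sec:7}

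\subsection{Real twists for $N=2^a$}
The proof in \S\ref{sec:crit} applies without change to the class $5\bmod8$. So if $N=2^a$ with $a$ odd and $\eps(\frac12,\pi)=-1$, then $\cE(f)$ contains no prime $p\equiv1\bmod4$.

\subsection{Large residual image}
The constant $n_1(S,\delta)$ depends on $S$ only through the real quadratic case of Lemma \ref{lem:H}. Hence if $\overline\rho_f$ has image $\SL_2(\F_{2^s})$ with $s$ large in terms of $\delta$ alone, then $\cE(f)$ has upper density at most $\delta$, whatever the level and the weight.

\subsection{Limits of the method}
By \eqref{eq:root}, one of the classes of $1$ and $c$ is even for any given $f$. Since $t(1)=t(c)=0$, the open set $Z_V$ is never empty in that class. Thus the test modulo $2$ used here always leaves a set of primes of positive density undecided. Proving Conjecture \ref{conj} for a fixed form requires further input.

\begin{thebibliography}{CKRS}

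\bibitem[BM]{BM} E. M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007), 333--384.

\bibitem[Be]{Be} J. Bella\"iche, \emph{Image of pseudo-representations and coefficients of modular forms modulo $p$}, Adv. Math. 353 (2019), 647--721.

\bibitem[BT]{BT} A. Burungale and Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.

\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 409--468.

\bibitem[Ch]{Ch} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. 414 (2014), 221--285.

\bibitem[CW]{CW} M. Chida and S. Wakatsuki, \emph{Non-vanishing theorems for prime twists of some modular $L$-functions}, arXiv:2310.19496.

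\bibitem[CKRS]{CKRS} J. B. Conrey, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{On the frequency of vanishing of quadratic twists of modular $L$-functions}, Number theory for the millennium I, A K Peters, 2002, 301--315.

\bibitem[FH]{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995), 385--423.

\bibitem[Gr]{Gr} B. H. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987), 115--187.

\bibitem[Ho]{Ho} R. D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972), 635--649.

\bibitem[Ji]{Ji} S. Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.

\bibitem[Ko]{Ko} W. Kohnen, \emph{Newforms of half-integral weight}, J. Reine Angew. Math. 333 (1982), 32--72.

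\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.

\bibitem[NS]{NS} J.-L. Nicolas and J.-P. Serre, \emph{Formes modulaires modulo $2$: structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012), 449--454.

\bibitem[OWY]{OWY} H. Ochiai, S. Wakatsuki and S. Yokoyama, \emph{Computations of algebraic modular forms associated with the definite quaternion algebra of discriminant $2$}, arXiv:2312.15893.

\bibitem[OS]{OS} K. Ono and C. Skinner, \emph{Non-vanishing of quadratic twists of modular $L$-functions}, Invent. Math. 134 (1998), 651--660.

\bibitem[Op]{Op} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, github.com/openai/math.

\bibitem[SS]{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. 627 (1977), 27--67.

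\bibitem[Sh1]{Sh1} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.

\bibitem[Sh2]{Sh2} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977), 211--221.

\bibitem[Ta]{Ta} J. Tate, \emph{The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, Contemp. Math. 174 (1994), 153--156.

\bibitem[Wa1]{Wa1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

\bibitem[Wa2]{Wa2} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981), 375--484.

\bibitem[Wa3]{Wa3} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991), 219--307.

\bibitem[Wg]{Wg} L. Wang, \emph{Lacunarity of eta powers and simultaneous nonvanishing of quadratic twists}, arXiv:2612.24994.

\bibitem[Xu]{Xu} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values II}, arXiv:2612.44072.

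\end{thebibliography}

\end{document}
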